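\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cP}{{\cal P}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cV}{{\cal V}}
\newcommand{\ub}{\bar u}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf TWO-PARTICLE TRANSVERSE SPECTRA\\ OF INDUCED RADIATION AT FINITE $N_c$}

\bigskip
{\bf Abstract}
\end{center}

The joint transverse spectrum of both partons in an induced QCD splitting is obtained, for any energy fraction and finite $N_c$, as a convergent series in the number of colour transitions. In the oscillator approximation all terms are given explicitly. For a wide class of spectra the truncation error is shown to fall geometrically, with a ratio independent of the energy and of the size and density of the medium.

\bigskip

The Landau-Pomeranchuk-Migdal (LPM) effect \cite{LP,Migdal} controls the radiation of fast partons in dense QCD matter \cite{BDMPS,Z96}. Studies of jet substructure in $AA$-collisions require the induced splitting $a\to bc$ as a function of both the energy fraction $x$ and the transverse momenta. In Ref.~\cite{Z99} Zakharov derived the spectrum in $x$ and in the momentum $q_b$ of one daughter. His formula holds for any number of colours $N$, because the integration over $q_c$ eliminates the stage at which $b$ and $c$ propagate in both the amplitude and its conjugate. If both momenta, or the angle between $b$ and $c$, are measured, this four-parton stage survives and is a coupled-channel problem.

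At large $N$ it reduces to terms with at most one colour transition \cite{BDIM,AAMS}. Andres and Dominguez \cite{AD} recently evaluated these terms in the oscillator approximation, and expressed the large-$N$ spectrum in the relative momentum through two longitudinal integrals. For $N=3$ this spectrum has been found by solving the coupled equations numerically, first for $\gamma\to q\bar q$ \cite{IT23} and then for all channels with a realistic cross section \cite{LMS}. Subleading colour has been treated for partons on fixed trajectories \cite{NSZZ,NSZ,IT21}, and at order $1/N^2$ for $p_\perp$-integrated sequential emission \cite{AE}. To my knowledge there is no analytic solution at finite $N$ that includes the transverse motion, and no error bound for an expansion in colour.

In this paper I give such a solution for the spectrum in $x$, $q_b$ and $q_c$. It is the series (\ref{series}), with the explicit terms (\ref{term}), (\ref{massless}) and the error bound (\ref{main}). Its first term reproduces the result of Ref.~\cite{Z99} on integration over $q_c$. The colour basis I use is the $t$-channel one familiar from Refs.~\cite{NSZ,Z18,DM}, and a related Wigner-function equation for a $q\bar q$ pair was studied in Ref.~\cite{ABCG}. The new step is to Fourier transform in the size of the pair. The evolution is then majorized by a classical random walk with absorption, which gives bounds that hold at any opacity.

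Let the medium occupy $0<z<L$, and let the parton $a$ of energy $E$ start at $z_i\le0$ with zero transverse momentum. The case $z_i=-\infty$ is allowed, with adiabatic switching. As usual the medium is a Gaussian field,
\begin{equation}
\langle A^{\sf a}(\rho,z)A^{\sf b}(\rho',z')\rangle=
\delta^{\sf ab}\delta(z-z')\,n(z)\int d\nu(q)\,e^{iq\cdot(\rho-\rho')},
\label{field}
\end{equation}
with an isotropic measure $d\nu\ge0$. Transverse vectors are printed in ordinary type. The dipole cross section for a parton with Casimir $C_i$ is $2C_ih(\rho)$, where $h=\int d\nu\,(1-\cos q\cdot\rho)$. I take either $\int d\nu<\infty$, or the oscillator limit $nh=\kappa(z)\rho^2$ with $\kappa=\hat q_i/4C_i$. The profiles $n$ and $\kappa$ are arbitrary bounded functions.

Put $y=x(1-x)$, $\mu=Ey$, and
\[
u=\rho_b-\rho_c,\quad R=x\rho_b+(1-x)\rho_c,\quad
p=(1-x)q_b-xq_c,\quad Q=q_b+q_c .
\]
To lowest order in the splitting, the wave functions of $a$ and of the pair obey
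\begin{align}
i\partial_z\chi_a&=\Big[\frac{Q^2}{2E}+T_a\cdot A(R)\Big]\chi_a,\nonumber\\
i\partial_z\chi&=\Big[\frac{Q^2}{2E}+\frac{p^2}{2\mu}+\frac1{L_f}
+T_b\cdot A(\rho_b)+T_c\cdot A(\rho_c)\Big]\chi+f(u)\,\cC\chi_a(R).
\label{schr}
\end{align}
Here $1/L_f=[m_b^2(1-x)+m_c^2x-m_a^2y]/2\mu$, and $\cC$ is the normalized colour vertex. For scalar particles $f=\sqrt g\,\delta(u)$. In QCD $f=-i\sqrt g\,\nabla\delta(u)$ with $g=\alpha_sP_{ba}(x)/2\mu^2$, and the two vertices are contracted as vectors. The spin-flip vertex of a massive quark has the scalar form. I first multiply $f$ by a form factor $\exp(-p^2/p_0^2)$, and take $p_0\to\infty$ at the end. Brackets $\langle\dots\rangle$ include the average over the colour of $a$.

The three-parton stage is the one solved in Ref.~\cite{Z99}. The function
$\Psi(u,S,z)=i\int dR\,\langle\chi_a^\dagger(R-S/2)\,\cC^\dagger\chi(R+S/2,u)\rangle$ satisfies
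\begin{equation}
\partial_z\Psi=\Big[\frac{i\nabla_u^2}{2\mu}-\frac{i}{L_f}-V_3\Big]\Psi
+f(u)\exp\Big[-C_ah(S)\int^z\!n\,dz'\Big],
\label{three}
\end{equation}
where $V_3\ge0$ is the three-body potential,
\begin{align*}
2V_3/n={}&(C_b+C_c-C_a)\,h(u)+(C_a+C_b-C_c)\,h(S+(1-x)u)\\
&+(C_a+C_c-C_b)\,h(S-xu).
\end{align*}

To describe the four-parton stage, take colour-invariant operators $e_j$ on the colour space of $bc$, with $e_0=1$, and define
\begin{equation}
W_j(k,\tau,z)=\int d\rho_bd\rho_c\,e^{ik\cdot r}
\Big\langle\chi^\dagger\big(\rho_b-\tfrac{\tau_b}2,\rho_c-\tfrac{\tau_c}2\big)\,e_j\,
\chi\big(\rho_b+\tfrac{\tau_b}2,\rho_c+\tfrac{\tau_c}2\big)\Big\rangle .
\label{W}
\end{equation}
Here $r=\rho_b-\rho_c$ and $\tau=(\tau_b,\tau_c)$. I also write $\tau_b=S+(1-x)s$ and $\tau_c=S-xs$. The spectrum is
\begin{equation}
\frac{d^5P}{dx\,dq_b\,dq_c}=\int\frac{d\tau_bd\tau_c}{(2\pi)^4}\,
e^{-iq_b\cdot\tau_b-iq_c\cdot\tau_c}F(\tau),\qquad F(\tau)=W_0(0,\tau,\infty).
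\label{spec}
\end{equation}
Setting $S=0$ gives the spectrum in $p$, which I call the relative spectrum. Since $W_j$ is the mean value of $e_j$ times a unitary operator,
\begin{equation}
|W_j|\le\|e_j\|\,\cP(z),\qquad
\cP(z)=\langle\|\chi\|^2\rangle=2\,{\rm Re}\int_{z_i}^zdz_2\int du\,f^*(u)\Psi(u,0,z_2).
\label{apriori}
\end{equation}
Thus $\cP(z)$ is the known integral for the $x$-spectrum, stopped at $z$. I denote by $\cP_*$ its maximum over $0\le z\le L$.

The colour charges of the four lines act on an operator $e$ as $t_1e=eT_b$, $t_2e=eT_c$, $t_3e=-T_be$, $t_4e=-T_ce$. They sit at $\rho_{1,3}=\rho_b\pm\tau_b/2$ and $\rho_{2,4}=\rho_c\pm\tau_c/2$. Averaging with (\ref{field}) gives the attenuation rate
$\frac n2\int d\nu\sum_{i,l}t_i\cdot t_l\cos q\cdot(\rho_i-\rho_l)$.
For invariant $e$ one has $\sum_it_ie=0$. With $J=t_1+t_3$ and $X=T_b\cdot T_c$ this implies
\begin{gather*}
t_1\cdot t_3=\tfrac12J^2-C_b,\qquad t_2\cdot t_4=\tfrac12J^2-C_c,\\
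t_1\cdot t_2=t_3\cdot t_4=X,\qquad t_1\cdot t_4=t_2\cdot t_3=-X-\tfrac12J^2 .
\end{gather*}
Only two colour matrices occur, $J^2$ and
$G=X+\frac14J^2=\frac14(t_1-t_3)\cdot(t_2-t_4)$.
Choose $J^2e_j=J_j^2e_j$, and write $Ge_j=\sum_lG_{jl}e_l$, $d_{bj}=C_b-J_j^2/4$, $d_{cj}=C_c-J_j^2/4$. Let $\alpha=q\cdot\tau_b/2$ and $\beta=q\cdot\tau_c/2$. On adding the cosines, the rate becomes $n\int d\nu\,(\Lambda+\Gamma\cos q\cdot r)$ with
\begin{align}
\Lambda_j&=\tfrac12J_j^2(\cos^2\alpha+\cos^2\beta)+2d_{bj}\sin^2\alpha+2d_{cj}\sin^2\beta,\nonumber\\
\Gamma_{jl}&=4G_{jl}\sin\alpha\sin\beta-\delta_{jl}J_j^2\cos\alpha\cos\beta .
\label{LG}
\end{align}
The kinetic terms give $(i/\mu)\nabla_r\cdot\nabla_s$ and a total derivative in $R$, so $S$ is conserved. After the Fourier transformation in $r$,
\begin{equation}
\Big(\partial_z-\frac{k\cdot\nabla_s}{\mu}\Big)W_j(k)=
-n\int d\nu\Big[\Lambda_jW_j(k)+\sum_l\Gamma_{jl}W_l(k+q)\Big]+v_jI .
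\label{master}
\end{equation}
The numbers $v_j$ are defined by $e_j\cC=v_j\cC$. The source is $I=I_1(k,\tau)+I_1^*(-k,-\tau)$, where
$I_1=\int dr\,e^{ik\cdot r}f^*(r-s/2)\Psi(r+s/2,S,z)$.
In the oscillator limit the integral term in (\ref{master}) becomes
\begin{equation}
\kappa J_j^2\nabla_k^2W_j-\kappa\sum_lB_{jl}W_l,\qquad
B_{jl}=\delta_{jl}(d_{bj}\tau_b^2+d_{cj}\tau_c^2)+2G_{jl}\,\tau_b\cdot\tau_c .
\label{osc}
\end{equation}
All the coefficients of these equations are real.

I now list the colour data. For $q\to gq$, with $b$ the gluon, there are three invariants, and $X$ has the eigenvalues $-N/2$ and $\pm1/2$. Traceless invariants have $J^2=N$, since the quark line carries only the singlet and the adjoint. Both $X$ and $X'=X^2+NX/4-1/2$ are traceless. The cubic equation for $X$ gives $GX=X'+1/2$ and $GX'=\xi^2X$, with $\xi=\sqrt{N^2-4}/4$. In the basis $e_0$, $e_\pm=X\pm X'/\xi$ one therefore has
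\begin{equation}
G_{0\pm}=G_{\pm0}=\tfrac12,\quad G_{\pm\pm}=\pm\xi,\quad
G_{00}=G_{\pm\mp}=0,\quad v_\pm=-\tfrac N2\pm2\xi .
\label{qg}
\end{equation}

For $q\bar q$ and $gg$ pairs, regard a colour state as an $N_b\times N_b$ matrix $M$, with $T_bM=TM$ and $T_cM=-MT$. Split the matrices into irreducible subspaces of dimensions $N_j$. For gluons, keep symmetric and antisymmetric matrices apart and merge complex conjugate pairs. If $E_\sigma$ is an orthonormal basis of the subspace $j$, put
\[
e_j(M)=\frac{N_b}{N_j}\sum_\sigma E_\sigma ME_\sigma^\dagger .
\]
Then $J_j^2$ is the Casimir of that subspace, and $d_{bj}=d_{cj}\equiv d_j$. Since $\sum E_\sigma E_\sigma^\dagger=\sum E_\sigma^\dagger E_\sigma=N_j/N_b$, the Schwarz inequality gives $\|e_j\|\le1$. A photon parent has $v_j=1$. For a gluon parent the identity $T^{\sf a}E_\sigma T^{\sf a}=(C_b-J_j^2/2)E_\sigma$ gives $v_j=1-J_j^2/2C_b$.

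The operator $G$ replaces $E_\sigma$ in $e_j$ by $\frac12\{T^{\sf a},E_\sigma\}$, sums over ${\sf a}$, and changes the overall sign. By Schur's lemma, $-N_jG_{jl}$ is the sum of the squared matrix elements of $\frac12\{T^{\sf a},\cdot\}$ between the subspaces $j$ and $l$. Hence
\begin{equation}
G_{jl}\le0,\qquad N_jG_{jl}=N_lG_{lj},\qquad \sum_l|G_{jl}|=d_j .
\label{sumrule}
\end{equation}
The singlet is connected only with the subspace of the generators. For $q\bar q$ these relations fix
\begin{equation}
G_{01}=-C_F,\qquad G_{10}=-\frac1{2N},\qquad G_{11}=-\frac{N^2-4}{4N}.
\label{qq}
\end{equation}
For gluons the anticommutator exchanges symmetric and antisymmetric matrices, so $G_{jj}=0$. The identity ${\rm tr}\,T^{\sf a}T^{\sf b}D^{\sf c}=Nd^{\sf abc}/2$, with $(D^{\sf c})_{\sf ab}=d^{\sf abc}$, gives $G_{8_A8_S}=-N/4$. For $N=3$ the rest follows from (\ref{sumrule}). In the order $1,\,8_A,\,8_S,\,10+\overline{10},\,27$,
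\begin{equation}
J_j^2=(0,3,3,6,8),\qquad
-G=\begin{pmatrix}
0&3&0&0&0\\ 3/8&0&3/4&0&9/8\\ 0&3/4&0&3/2&0\\ 0&0&3/5&0&9/10\\ 0&1/3&0&2/3&0
\end{pmatrix}.
\label{gg}
\end{equation}

Let $\cG_j$ be the retarded Green's operator of the diagonal part of (\ref{master}). Then $W=W^{(0)}+\cT W$, where $W_j^{(0)}=v_j\cG_jI$ and
\[
(\cT W)_j=-\cG_j\,n\int d\nu\sum_{l\ne j}\Gamma_{jl}W_l(k+q).
\]
Iteration gives, for any $K$, the identity
\begin{equation}
F=\sum_{m<K}F^{(m)}+(\cT^KW)_0(0,\tau,L),\qquad
F^{(m)}=(\cT^mW^{(0)})_0(0,\tau,\infty).
\label{series}
\end{equation}
The remainder is taken at $z=L$ because no transitions occur behind the medium. Each term contains all orders in the opacity. Since $\Gamma_{00}=0$, the first one is
\[
F^{(0)}=\int_{z_i}^\infty dz_2\,\Phi_b(\tau_b,z_2)\Phi_c(\tau_c,z_2)I(0,\tau,z_2),
\]
with $\Phi_i(\tau_i,z)=\exp[-C_ih(\tau_i)\int_z^\infty n\,dz']$. At $\tau_c=0$ all other terms vanish with $\sin\beta$, and one recovers Eq.~(9) of Ref.~\cite{Z99}.

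To bound the remainder, consider a walker that starts from $(k,s)$ and runs backward in $z$, its coordinate $s$ changing by $k|dz|/\mu$. It jumps from $k$ to $k+q$ at the rate $n|\Gamma_{jj}|d\nu$, and is absorbed at the rate
\[
a_j=n\int d\nu\,(\Lambda_j-|\Gamma_{jj}|).
\]
The expansion of $\cG_j$ in powers of $\Gamma_{jj}$ is the sum over the histories of this walker, apart from a sign at each jump. Thus $|\cG_j\varphi|$ does not exceed the mean integral of $|\varphi|$ along the path up to absorption. In particular,
\begin{equation}
|\varphi|\le c\,a_j\quad\Longrightarrow\quad
|\cG_j\varphi|\le c\times(\mbox{probability of absorption})\le c .
\label{lemma}
\end{equation}
In the oscillator case the same follows from the Feynman-Kac formula. There $k$ performs a Brownian motion with variance $2\kappa J_j^2|dz|$ per component, and $a_j=\kappa B_{jj}$.

The off-diagonal term $l$ in (\ref{master}) is at most $|G_{jl}|\,\theta\sup|W_l|$. Here $\theta=4n\int d\nu\,|\sin\alpha\sin\beta|$, or $\theta=2\kappa|\tau_b\cdot\tau_c|$ for the oscillator. From (\ref{LG}),
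\[
\Lambda_j-|\Gamma_{jj}|\ge\tfrac12J_j^2(|\cos\alpha|-|\cos\beta|)^2
+4\big(\sqrt{d_{bj}d_{cj}}-|G_{jj}|\big)|\sin\alpha\sin\beta| .
\]
Together with the analogous inequality for $B_{jj}$, this gives
\begin{equation}
a_j\ge\big(\sqrt{d_{bj}d_{cj}}-|G_{jj}|\big)\,\theta .
\label{absorb}
\end{equation}
The bracket is positive in all channels. So the same scatterings that change the colour state also absorb the walker, and the density cancels in the ratio of the two rates. By (\ref{lemma}),
\begin{equation}
\sup|(\cT W)_j|\le\sum_{l\ne j}\epsilon_{jl}\sup|W_l|,\qquad
\epsilon_{jl}=|G_{jl}|\sup\frac{\theta}{a_j}.
\label{eps}
\end{equation}
For the relative spectrum the suprema are needed only at $S=0$.

For $gq$ and $q\bar q$ every second transition returns to the state $0$, and I put $\eta=\sum_l\epsilon_{0l}\epsilon_{l0}$. For $gg$ I put $\eta=(\max_j\sum_l\epsilon_{jl})^2$. Apply (\ref{eps}) $2M$ times to the remainder in (\ref{series}), and bound the exact $W$ by (\ref{apriori}). In the outermost step the walker has $j=0$ and $k=0$, so its absorption probability is $1-\Phi_b\Phi_c$. The result is
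\begin{equation}
\Big|F(\tau)-\sum_{m<2M}F^{(m)}(\tau)\Big|\le
\eta^M\,\big[1-\Phi_b(\tau_b,0)\Phi_c(\tau_c,0)\big]\,\cP_* .
\label{main}
\end{equation}
A Gaussian window of unit height in momentum space has a Fourier transform whose modulus integrates to one. The probability of finding the pair in any such window is therefore given with an error of at most $\eta^M\cP_*$.

It remains to evaluate $\eta$. For $q\to gq$, Eqs.~(\ref{qg}) and (\ref{absorb}) give, for the full two-particle spectrum and any cross section,
\begin{equation}
\eta\le\frac{2\sqrt2}{\sqrt{N^2-1}\,\big(\sqrt{3N^2-6}-\sqrt{N^2-4}\big)} .
\label{eta1}
\end{equation}
For $N=3$ this is $1/(\sqrt{21}-\sqrt5)<0.43$.

For $q\bar q$, Eq.~(\ref{absorb}) gives $\epsilon_{01}\le1$. To improve on it for $j=1$, use the identity
\[
\Lambda_1\pm\Gamma_{11}=\frac N2(\cos\alpha\mp\cos\beta)^2
+\frac{N^2-4}{2N}(\sin\alpha\mp\sin\beta)^2+\frac{\sin^2\alpha+\sin^2\beta}{N}.
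\]
The first two terms sum to at least $\frac{N^2-4}{2N}\sin^2(\alpha-\beta)$. At $S=0$ one has $\alpha-\beta=q\cdot s/2$ and $|\tau_{b,c}|\le|s|$. If $h$ is nondecreasing in $|\rho|$, then
$\int d\nu\sin^2(\alpha-\beta)\ge\frac12\int d\nu\,(\sin^2\alpha+\sin^2\beta)$,
whence $a_1\ge N\theta/8$. So the relative $q\bar q$ spectrum has, for any monotonic cross section,
\begin{equation}
\eta\le4/N^2 .
\label{eta2}
\end{equation}

For the relative spectrum in the oscillator approximation the ratios are constants. Indeed $\theta=2\kappa ys^2$ and $a_j=\kappa b_js^2$, with $b_j=d_{bj}(1-x)^2+d_{cj}x^2-2yG_{jj}$. Hence $\epsilon_{jl}=2y|G_{jl}|/b_j$, and
\begin{equation}
\eta_{q\bar q}=\frac{8y^2}{(1-2y)(N^2-2-4y)},\quad
\eta_{gq}=\frac{y^2}{b_0}\Big(\frac1{b_+}+\frac1{b_-}\Big),\quad
\eta_{gg}=\frac{4y^2}{(1-2y)^2}.
\label{eta3}
\end{equation}
For $N=3$ one has $\eta_{q\bar q}\le1/6$ at all $x$. The inequalities $b_0\ge4y$ and $b_\pm\ge(\sqrt{21}\mp\sqrt5)y/2$ give $\eta_{gq}\le\sqrt{21}/16<0.29$. Finally, $\eta_{gg}<1$ for all $x\ne1/2$. At $x=0.1$ the three ratios are about $0.012$, $0.004$ and $0.048$.

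The series converges in the remaining $q\bar q$ and $gg$ cases as well. By (\ref{sumrule}) and (\ref{absorb}), $\sum_{l\ne j}|G_{jl}|\theta\le a_j$. One may therefore reinterpret part of the absorption as transitions $j\to l$ of the walker, with the rates $|G_{jl}|\theta$. The remainder in (\ref{series}) is then at most $\cP_*$ times the probability of at least $K$ transitions. For finite $\int d\nu$ the rates are bounded. For the oscillator, $k$ is a Brownian motion with a bounded diffusion coefficient, so $k$, $s$ and the rates are bounded along each path. In both cases the number of transitions is finite with probability one, and the remainder tends to zero.

I now calculate the terms in the oscillator approximation. A term of order $m$ is a sum over colour paths $j_0=0,j_1,\dots,j_m$ with $j_i\ne j_{i-1}$. The transitions occur at $L>\zeta_1>\dots>\zeta_m>z_2$. Each supplies a factor $-2\kappa G_{j_{i-1}j_i}\tau_b\cdot\tau_c$, which I generate by differentiating $\exp(-\lambda_i\tau_b\cdot\tau_c)$ at $\lambda_i=0$.

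Return to coordinate space, with $u,\ub=r\pm s/2$, and evolve the final plane wave $O=\exp(-ip\cdot s-iQ\cdot S)$ backward from $z=L$. Let $Y=(u,\ub,S,p,Q)$. Define symmetric $5\times5$ matrices by
\[
Y^T\cV_jY=\kappa(J_j^2r^2+B_{jj}),\qquad Y^T\cV'Y=\tau_b\cdot\tau_c,\qquad
\Sigma={\rm diag}(1,-1,0,0,0).
\]
Between transitions
$-\partial_zO=[\frac{i}{2\mu}(\nabla_u^2-\nabla_{\ub}^2)-Y^T\cV_jY]O$.
The Gaussian $O={\cal N}\exp(-Y^THY)$ solves this equation if
\[
-\partial_zH=\cV_j-\frac{2i}\mu H\Sigma H,\qquad
\partial_z\ln{\cal N}=\frac{2i}\mu\,{\rm tr}\,\Sigma H .
\]
These equations are solved by $H=ZU^{-1}$ and ${\cal N}=1/\det U$, where
\begin{equation}
-\partial_zU=\frac{2i}\mu\Sigma Z,\qquad -\partial_zZ=\cV_jU,\qquad
Z\to Z+\lambda_i\cV'U\ \mbox{ at }z=\zeta_i .
\label{linear}
\end{equation}
At $z=L$ one has $U=1$ and $Y^TZY=ip\cdot s+iQ\cdot S$. In a uniform medium (\ref{linear}) has constant coefficients between transitions. Its solution is elementary, with the squared frequencies $0$ and $\pm2i\kappa(J_j^2b_j)^{1/2}/\mu$.

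Introduce the operation
\[
{\cal D}_m[\,\cdot\,]=\sum_{\rm paths}v_{j_m}\int\limits_{L>\zeta_1>\dots>\zeta_m>z_2}
\prod_{i=1}^m\Big(2\kappa(\zeta_i)\,d\zeta_i\,G_{j_{i-1}j_i}\frac{\partial}{\partial\lambda_i}\Big)[\,\cdot\,]\Big|_{\lambda=0}.
\]
The two parts of the source $I$ give complex conjugate contributions, so
\begin{equation}
\frac{d^5P}{dx\,dq_b\,dq_c}=\frac{2}{(2\pi)^4}\,{\rm Re}\sum_{m=0}^\infty\int_{z_i}^\infty dz_2\,
{\cal D}_m\Big[\int du\,d\ub\,dS\,\frac{e^{-Y^THY}}{\det U}\,f^*(\ub)\Psi(u,S,z_2)\Big],
\label{term}
\end{equation}
with $H$ and $U$ taken at $z_2$. By (\ref{three}), $\Psi$ is an integral over the emission point $z_1$ of the oscillator Green's function applied to $f$. All transverse integrals in (\ref{term}) are therefore Gaussian, for any masses and any density profile.

For massless partons with $z_i=0$ and the pointlike QCD vertex, the relative spectrum simplifies further. At $S=0$ one has $V_3=\kappa C_3u^2$, with $C_3=(1-x)C_b+xC_c-yC_a$. Equation (\ref{three}) has the known solution
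\[
\Psi=\frac{\mu\sqrt g}{\pi}\,\frac{u}{u^2}\,e^{-\gamma u^2},\qquad
\partial_z\gamma=\kappa C_3-\frac{2i}\mu\gamma^2,\qquad
\gamma\to\frac{\mu}{2iz}\ \ (z\to0),
\]
as one checks with $\nabla^2(u/u^2)=2\pi\nabla\delta(u)$. In a uniform medium $\gamma=(\mu\Omega/2i)\cot\Omega z$, with $\Omega^2=-2i\kappa C_3/\mu$.

The $\ub$-integral in (\ref{term}) gives $-i\sqrt g\,\nabla_{\ub}O$ at $\ub=0$. The $u$-integral is then done with
\[
\int du\,\frac{u}{u^2}\,e^{-wu^2-iq\cdot u}=-2\pi i\,\frac{q}{q^2}\big(1-e^{-q^2/4w}\big).
\]
Emission behind the medium adds $2\mu f(p)\cC\chi_a/p^2$ to the amplitude $\chi$ at $z=L$. Its square and its interference with $\chi$ give the first term in
\begin{equation}
\frac{d^3P}{dx\,dp}=\frac{\alpha_sP_{ba}(x)}{2\pi^2}\left\{
\frac{2\,{\rm Re}\,e^{-p^2/4\gamma(L)}-1}{p^2}
+\frac1\mu\,{\rm Im}\sum_{m=0}^\infty\int_0^Ldz_2\,{\cal D}_m[{\cal B}]\right\},
\label{massless}
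\end{equation}
where
\[
{\cal B}=\frac{e^{-H_{pp}p^2}}{\det U}\left[
\Big(\frac{H_{\ub p}}{H_{up}}-\frac{H_{u\ub}}{H_{uu}+\gamma}\Big)
\exp\Big(\frac{H_{up}^2\,p^2}{H_{uu}+\gamma}\Big)-\frac{H_{\ub p}}{H_{up}}\right]_{z=z_2}.
\]
As a check, at $\kappa=0$ one has ${\cal B}=1-e^{-ip^2z_2/2\mu}$, and the braces in (\ref{massless}) reduce to the vacuum value $1/p^2$.

The term of order $m$ in (\ref{massless}) has $m+1$ longitudinal integrals. The first two terms thus need no more integrations than the large-$N$ formula of Ref.~\cite{AD}. By (\ref{eta3}) their error bound is $O(x^2)$ in the soft limit at finite $N$, and for $q\bar q$ and $gq$ it is also $O(1/N^2)$. For $gg$ the two octets have equal $J_j^2$ and $d_j$, so their mutual transitions can be summed by using the basis $e_{8_A}\pm e_{8_S}$. The bound (\ref{main}) still holds, since fewer transitions of the walker are counted.

One point still needs proof. With the QCD vertex, $\cP_*$ contains the usual collinear logarithm of $p_0$, so (\ref{main}) alone does not justify setting $p_0=\infty$ in (\ref{term}) and (\ref{massless}). Let $z_i$ be finite, and fold the spectrum with a Gaussian window of any width, whose Fourier transform is $\tilde\varphi(s,S)$. For the relative spectrum $\tilde\varphi$ contains $\delta(S)$. Below, $C$ denotes constants independent of $m$ and $p_0$.

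The term of order $m\ge1$ pairs $f^*(\ub)\Psi(u,S,z_2)$ with the functions
\[
O_j^{(m)}=\sum_{\rm paths}\int d^m\zeta\;{\bf E}\Big[e^{ik(z_2)\cdot r}\,
\tilde\varphi(s(L),S)\,e^{-\int\kappa B\,dz}
\prod_i\big(-2\kappa G_{j_{i-1}j_i}\tau_b\cdot\tau_c\big)_{\zeta_i}\Big].
\]
The paths end in $j$, and $B$ is the diagonal element for the current state. The average ${\bf E}$ is over the Brownian motion with $k(L)=0$, and $s(z)=s-\int_{z_2}^zk\,dz'/\mu$. For a fixed colour path and fixed $\zeta_i$, the law of $k$ does not depend on $r$ or $s$. Hence $O_j^{(m)}$ is an entire function of $r$ and $s$.

Shift $r\to r+ir'$ and $s\to s+is'$, with $|r'|,|s'|\le2$ in some fixed units. This has three effects.

(i) The factor $e^{-k\cdot r'}$ gives $k$ a drift and multiplies the average by at most $\exp(r'^2\max_jJ_j^2\int\kappa\,dz)$. The estimate (\ref{lemma}) does not depend on the law of $k$.

(ii) The insertion $2\kappa|\tau_b\cdot\tau_c|$ is at most $\tilde\theta=2\kappa\|\tau_b\|\,\|\tau_c\|$, with Hermitian norms.

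(iii) One has ${\rm Re}\,B_{jj}=\tilde B_{jj}-2b_js'^2$, where
$\tilde B_{jj}=d_{bj}\|\tau_b\|^2+d_{cj}\|\tau_c\|^2+2G_{jj}{\rm Re}\,\tau_b\cdot\tau_c^*$.
The term $2b_js'^2$ costs a bounded factor.

The rates $\tilde\theta$ and $\kappa\tilde B_{jj}$ obey (\ref{absorb}), and at $S=0$ their ratio is again $2y/b_j$. Changing the integration variable from $s$ to $s(L)$, one can therefore apply the walker estimates to
\[
c_m=\sum_j\int_{|r'|,|s'|\le2}dr'ds'\int ds\,dS\,\sup_r\big|O_j^{(m)}(r+ir',s+is',S)\big| .
\]
They give $c_m\le C\eta^{m/2}$ in the cases (\ref{eta1}) and (\ref{eta3}) with $\eta<1$. In the other cases $\sum_mc_m\le C$, because the probabilities of exactly $m$ transitions sum to at most one.

By Cauchy's formula on unit polydiscs, any fixed derivative of $O_j^{(m)}$, maximized over $r$, is bounded and integrable in $s$, and so square integrable. Its norm, integrated over $S$, is at most $Cc_m$. The integral $\int d\ub\,f^*(\ub)O_j^{(m)}$ is a Gaussian average of a first derivative. As a function of $u$ it therefore has the same bound in the Sobolev norm with weight $(1+p^2)^3$, and it converges in that norm as $p_0\to\infty$.

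It remains to control $\Psi$ in the dual norm, with weight $\omega=(1+p^2)^{-3}$. The pointlike vertex has a finite norm of this kind, and $f$ converges to it. The potential in (\ref{three}) has the form $V_3=\kappa C_3\tilde u^2+V_S$, where $\tilde u$ is $u$ shifted by a multiple of $S$ and $V_S\ge0$ is independent of $u$. Since $\{\tilde u^2,\omega\}=2\tilde u\,\omega\,\tilde u-\nabla_p^2\omega$ and $|\nabla_p^2\omega|\le C\omega$, one has $-\{V_3,\omega\}\le C\omega$. So the propagator of (\ref{three}) is bounded in this norm uniformly in $S$, and $\Psi$ is bounded and converges as $p_0\to\infty$.

Thus the term of order $m$ has a limit and is bounded by $C\int dz_2\,c_m$ for all $p_0$. By dominated convergence, the pointlike series (\ref{term}) and (\ref{massless}) converge absolutely to the exact spectrum at any finite resolution. The ratios (\ref{eta1}) and (\ref{eta3}) are unchanged, although the prefactor now depends on the medium and on the window.

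These results have three limitations. First, the bound (\ref{main}) is relative to the total splitting probability, not to the local value of the spectrum. Second, the terms are in closed form only for the oscillator; for other cross sections each requires single-channel propagators. Third, outside the cases (\ref{eta1})--(\ref{eta3}), and for $gg$ at $x=1/2$, I have proved convergence but no rate uniform in $L$. For the oscillator the obstacle is that $B$ has a zero eigenvalue at $\tau_b=\tau_c$, and for gluons also at $\tau_b=-\tau_c$, where two lines can form a colour singlet of zero size.

The formulas can be applied to energy correlators and groomed jet observables in an expanding plasma, to $g\to Q\bar Q$ splitting, and to the momentum imbalance of parton pairs in nuclei. They also provide a test, with a known error, of numerical solutions of the coupled-channel equations.

\end{document}
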